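\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\pDS}{\textsc{Dominating Set}}
\newcommand{\pSC}{\textsc{Set Cover}}
\newcommand{\pHS}{\textsc{Hitting Set}}
\newcommand{\pVC}{\textsc{Vertex Cover}}
\newcommand{\pST}{\textsc{STCON}}
\newcommand{\cL}{\mathsf{L}}
\newcommand{\cNL}{\mathsf{NL}}
\newcommand{\cP}{\mathsf{P}}
\newcommand{\cAC}{\mathsf{AC}^1[\oplus]}
\newcommand{\DSPACE}{\mathsf{DSPACE}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\dom}{dom}

\title{Limits of Approximation in (Poly-) Logarithmic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biswas, Raman and Saurabh asked whether \pDS{} on general graphs has a factor-$O(\log n)$ approximation algorithm that uses $O(\log n)$ bits of space. We show that it does not, unless Savitch's theorem can be improved almost all the way. Such an algorithm, or one with any polylogarithmic ratio, would place $\cNL$ in $\DSPACE(\log n\,(\log\log n)^7)$. The same would follow for all of uniform $\mathsf{AC}^1$ with parity gates.

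More generally, a polylogarithmic approximation in $O(\log^{2-\delta} n)$ bits, for any $\delta>0$, would lower the exponent $2$ in Savitch's theorem. So would a logarithmic-space algorithm with ratio $2^{\log^{\alpha} n}$, for any $\alpha<1/2$. A polylogarithmic approximation in polynomial time and polylogarithmic space would solve directed reachability in polylogarithmic space and time $n^{O((\log\log n)^7)}$. These results hold on split graphs, and they extend to \pSC{} and to packing and covering linear programs.

The proof is a gap-producing reduction built on a form of the sum-check protocol in which the prover makes all the choices.

\medskip\noindent\textbf{Keywords:} hardness of approximation, logspace, dominating set, set cover, positive linear programming, sum-check
\end{abstract}

\section{Introduction}
We study how well \pDS{} and \pSC{} can be approximated with read-only access to the input and very little working memory. The greedy algorithm attains the ratio $1+\ln n$ in polynomial time. We show that no polylogarithmic ratio can be attained in $O(\log^{2-\delta}n)$ bits of space, provided that the exponent in Savitch's theorem is optimal.

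Biswas, Raman and Saurabh~\cite{BRS} gave small-space approximation algorithms for $d$-\pHS{}, and for \pDS{} on regular, $C_4$-free and bounded-degeneracy graphs. They closed by asking for two algorithms that use $O(\log n)$ bits: one approximating \pVC{}, and one approximating \pDS{} on general graphs within a factor of $O(\log n)$. Our subject is the second question.

The usual sources of inapproximability do not address it. $\mathsf{NP}$-hardness ends at the ratio $\ln n$~\cite{Feige,DS}. $\cP$-hardness is not to be expected, since the ratio $O(\log n)$ is attainable in $\mathsf{NC}$~\cite{Berger}. An unconditional lower bound would separate $\cL$ from $\cP$. What is needed is a gap-producing reduction from a problem that is easy to parallelize but appears to need more than logarithmic space. The natural candidate is directed reachability (\pST), which is complete for $\cNL$.

\paragraph{Machine Model.} As in~\cite{BRS}, algorithms are deterministic, have read-only random access to their input, and write their output to a stream. Only the working memory is counted, in bits. To \emph{enumerate} an object is to write it to the output stream. One algorithm can read the output of another by recomputing each bit on demand, in which case the space bounds add up.

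\subsection*{Our Results}
Let $\cAC$ be the class of languages decided by logspace-uniform circuits of polynomial size and depth $O(\log n)$, with negation gates and unbounded fan-in AND, OR and parity gates. It contains $\cNL$, by repeated squaring of the adjacency matrix.

\paragraph{A gap reduction.} Our main result (Theorem~\ref{thm:main}) reduces any language in $\cAC$ to \pDS{} on split graphs. For any $t\ge1$, the reduction creates a gap of $(\log n)^t$ and uses $O(t\log n\,(\log\log n)^7)$ bits of space.

\paragraph{\pDS.} Suppose that the problem can be approximated within a polylogarithmic factor. We obtain the following (Corollary~\ref{cor:polylog}).
\begin{itemize}
\item If the algorithm uses $O(\log n)$ bits, then $\cNL\subseteq\cAC\subseteq\DSPACE(\log n\,(\log\log n)^7)$.
\item If it uses $O(\log^{2-\delta}n)$ bits, where $0<\delta\le1$, then $\cAC\subseteq\DSPACE(\log^{2-\delta+o(1)}n)$.
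\item If it runs in polynomial time and polylogarithmic space, then \pST{} can be solved simultaneously in time $n^{O((\log\log n)^7)}$ and polylogarithmic space.
\end{itemize}
Much larger ratios are also hard. For any $\alpha<1/2$, a logarithmic-space algorithm with ratio $2^{\log^\alpha n}$ would lower the exponent in Savitch's theorem (Corollary~\ref{cor:large}).

\paragraph{\pSC{} and linear programs.} The same conclusions hold for \pSC{} and \pHS{}, and for packing and covering linear programs with $0/1$ coefficients. They hold even for algorithms that only estimate the optimum.

\paragraph{Remark.} Our reduction has slightly superpolynomial size. The hypothesis that excludes a logarithmic-space algorithm is therefore $\cAC\not\subseteq\DSPACE(\log n\,(\log\log n)^7)$. We do not derive the result from $\cL\ne\cNL$ alone.

\subsection*{Related Work}
The parallel algorithm of Berger et al.~\cite{Berger} yields a factor-$O(\log n)$ approximation of \pDS{} in $O(\log^4 n)$ bits, as noted in~\cite{BRS}. Luby and Nisan~\cite{LN} showed that packing and covering programs can be approximated in $\mathsf{NC}$. The distributed algorithm of Kuhn et al.~\cite{KMW} for \pSC{} has two nested loops of logarithmic length. Mitrovi\'c et al.~\cite{MRRS} recently gave a local computation algorithm for the problem with quasi-polynomially many queries, and asked whether polynomially many suffice. Our reduction suggests that the two nested loops reflect a real cost in space.

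Known hardness results concern other regimes. Approximating general linear programs is $\cP$-complete~\cite{Serna}, as is solving positive ones exactly~\cite{TX}. Diakonikolas and Kornowski~\cite{DK} nearly determine the number of matrix--vector products needed for a $(1+\epsilon)$-approximation of a positive program. Tantau~\cite{Tantau} studies logarithmic-space approximability of optimization problems associated with $\cNL$. Closest in spirit is the work of Fortnow et al.~\cite{FIKU}. They show that approximating a succinctly described zero-sum game multiplicatively is harder than approximating it additively, unless the polynomial hierarchy collapses. We know of no earlier evidence that \pDS{} needs superlogarithmic space at ratios attainable in polynomial time.

For \pST{}, the best known space bound is still the $O(\log^2 n)$ of Savitch~\cite{Savitch}, whose algorithm takes time $n^{O(\log n)}$. In polynomial time, the best known space bound is $n/2^{\Theta(\sqrt{\log n})}$~\cite{BBRS}. See~\cite{Chmel} for a recent account.

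\subsection*{Our Techniques}
We encode each layer of a circuit by its multilinear extension, and relate consecutive layers by a sum, as Goldwasser et al.~\cite{GKR} do. An element of our covering instance states one value for each layer, ending with the statement that the circuit rejects. If the circuit accepts, every element has a first wrong value. A set is a proof that this value is wrong, given the value before it.

If elements had to spell out a run of the sum-check protocol~\cite{LFKN} for every layer, they would have about $\log^2 n$ bits, which is too many. We therefore place the run for a single layer in the set. The difficulty is that the set now fixes the verifier's challenges as well, so there are sets which prove false statements.

Section~\ref{sec:cert} shows how to make such sets useless. Each proof defines a distribution on short strings, which we call tags. The tag of a random honest proof is exactly uniform, while the tags of a false proof often fall in a small exceptional set. Elements carry a label made of tags, and a set covers only elements whose label it can produce. Honest proofs thus cover all labels evenly, and false proofs seldom produce an ordinary label. One label serves all the layers at once, which keeps the instance small (Section~\ref{sec:layer}).

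We borrow several standard ideas. Merging queries along a curve comes from probabilistically checkable proofs~\cite{ALMSS}. Replacing OR gates by low-degree polynomials is due to Razborov~\cite{Razborov} and Smolensky~\cite{Smolensky}. Comparing a false proof with the unique honest one is familiar from refereed games~\cite{FK} and unambiguous interactive proofs~\cite{RRR}. To our knowledge, the tags and their use in a covering instance are new.

\section{Preliminaries}
\paragraph{Notation.} Logarithms are to base $2$, and $[r]=\{1,\dots,r\}$. For a graph $\Gamma$, $\dom(\Gamma)$ is the minimum size of a dominating set. Its fractional version $\dom^*(\Gamma)$ is the minimum total of nonnegative vertex weights that give every closed neighbourhood weight at least $1$. A graph is \emph{split} if its vertices can be partitioned into a clique and an independent set.

A \emph{curve} over a field $\F$ is a map $\F\to\F^d$ whose coordinates are polynomials. Prescribing values at $r$ distinct arguments determines a unique curve of degree less than $r$. Every function $\{0,1\}^d\to\F$ has a unique multilinear extension to $\F^d$.

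\paragraph{Known Results.} We use the following two facts.

\begin{proposition}[Lov\'asz~\cite{Lovasz}]\label{prop:round}
A graph $\Gamma$ on $N$ vertices satisfies $\dom^*(\Gamma)\le\dom(\Gamma)\le(1+\ln N)\dom^*(\Gamma)$.
\end{proposition}

\begin{proposition}[Hoeffding~\cite{Hoeffding}]\label{prop:tail}
A sum of $\ell$ independent $\{0,1\}$-valued random variables exceeds its mean by $\ell/10$ or more with probability at most $e^{-\ell/50}$. The same bound holds for falling short of the mean by $\ell/10$ or more.
\end{proposition}

\subsection{Presenting computations as quadratic circuits}
A \emph{quadratic circuit} of order $m$ and depth $R$ is given by the tables of functions $P_0\colon\{0,1\}^m\to\F_2$ and $W_1,\dots,W_R\colon\{0,1\}^{3m}\to\F_2$. Its layers $P_1,\dots,P_R$ are defined by
\begin{equation}\label{eq:layer}
P_J(x)=\sum_{v,w\in\{0,1\}^m}W_J(x,v,w)\,P_{J-1}(v)\,P_{J-1}(w).
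\end{equation}
We require $P_R$ to be constant, and call its value the \emph{output}. We also require $m$ to be a power of two exceeding a sufficiently large absolute constant.

\begin{lemma}\label{lem:circuit}
Let $\mathcal L\in\cAC$. Given a string $\sigma$ of length $n$, one can enumerate, in $O(\log n)$ bits of space, a quadratic circuit whose output is $1$ if and only if $\sigma\in\mathcal L$. Its order satisfies $\log n\le m=O(\log n)$, and its depth is $R=O(m\log m)\le m^2$.
\end{lemma}
\begin{proof}
We may assume that the circuit for $\mathcal L$ has only negation, OR and parity gates. Let it have $s=n^{O(1)}$ gates including the inputs, numbered from $0$, and depth at most $D=O(\log n)$. It can be evaluated in $D$ rounds. Start with the inputs set to $\sigma$ and the other gates set to $0$. In each round, recompute every non-input gate from the values of the previous round.

Let $\kappa=\lceil\log(4s^2D)\rceil$. For $\xi$ in the field with $2^\kappa$ elements, modify the evaluation so that an OR gate becomes $1$ exactly when $\sum_i v_i\xi^i\neq0$. Here $i$ ranges over the gates feeding it and $v_i$ is the current value of gate $i$. The unmodified evaluation gives rise to at most $sD$ such polynomials in $\xi$. Each has degree less than $s$, and is nonzero exactly when the disjunction is $1$. So at least three quarters of all $\xi$ are roots of none of the nonzero polynomials. For these $\xi$ the two evaluations agree, by induction on the rounds.

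A gate in a quadratic circuit can compute any polynomial of degree at most $2$ in the previous layer, since $a=a\cdot a$ and we can carry along a gate with value $1$. The $\kappa$ bits of $\sum_i v_i\xi^i$ are linear in the $v_i$. Their disjunction takes $\lceil\log\kappa\rceil$ layers, using $a\vee b=a+b+ab$. Thus a modified round takes $O(\log\kappa)$ layers.

Run the modified evaluation for all $\xi$ side by side. Take the majority of the results with a uniform circuit of fan-in $2$ and depth $O(\kappa)$ (see~\cite{Vollmer}), again evaluated in rounds. Finally, copy the answer to every gate of a last layer. The width is polynomial in $n$ and can be padded to $2^m$ for a suitable $m$. The depth is $O(D\log\kappa+\kappa)$, and all coefficients can be computed in logarithmic space.
\end{proof}

\subsection{Presenting matrices as split graphs}
Let $A$ be a nonempty matrix with entries in $\{0,1/Q,2/Q,\dots,1\}$, where $Q$ is a positive integer. The graph $\Gamma(A,Q)$ has vertices $(z,i)$ and $(S,j)$ for all rows $z$, columns $S$ and $i,j\in\{0,\dots,Q-1\}$. The column vertices form a clique, and the row vertices form an independent set. Vertices $(z,i)$ and $(S,j)$ are adjacent if $(i+j)\bmod Q<Q\cdot A(z,S)$.

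\begin{lemma}\label{lem:graph}
Let $\Gamma=\Gamma(A,Q)$.
\begin{enumerate}
\item[(a)] If weights $\omega_S\ge0$ satisfy $\sum_S A(z,S)\omega_S\ge1$ for every row $z$, then $\dom^*(\Gamma)\le\sum_S\omega_S$.
\item[(b)] Let $\eta\ge1/Q$. If a set $\mathcal Z$ of rows satisfies $\sum_{z\in\mathcal Z}A(z,S)\le\eta$ for every column $S$, then $\dom^*(\Gamma)\ge|\mathcal Z|/\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each copy of $z$ is adjacent to exactly $Q\cdot A(z,S)$ copies of $S$, and vice versa. For (a), give each copy of $S$ the weight $\omega_S/Q$. Every row vertex then sees weight at least $1$. So does every column vertex, because the clique carries all the weight.

For (b), note that a closed neighbourhood contains at most $\eta Q$ of the $Q|\mathcal Z|$ copies of rows in $\mathcal Z$. Summing the constraints for these copies gives the bound.
\end{proof}

\section{Certificates with uniform tags}\label{sec:cert}
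In this section and the next, $m$ is the order of a quadratic circuit, and
\[
\lambda=\log(2m),\qquad \ell=250\lambda,\qquad T=10\lambda(\lambda+1),\qquad \varepsilon=m^{-7}.
\]
Then $e^{-\ell/50}=e^{-5\lambda}\le\varepsilon$. As $m$ is large, we also have $8\ell^2\le m$ and $2T\ell\le m$.

Let $\F$ be the field with $2^{10\lambda}$ elements. We write its elements as bit strings in a basis over $\F_2$, which can be set up by exhaustive search in $O(\lambda)$ bits. Let $\pi(a)$ be the first bit of $a$, so that $\pi\colon\F\to\F_2$ is a nonzero $\F_2$-linear map. Taking elements in lexicographic order, fix distinct $e_1,\dots,e_m\in\F$ and pairwise disjoint sets $I_1,\dots,I_\ell\subseteq\F\setminus\{e_1,\dots,e_m\}$ of size $m^9$. Fix an element $f_j\in I_j$ for each $j$.

Let $d\le2m$ be a power of two. A polynomial map $G\colon\F^d\to\F^\ell$ is \emph{admissible} if each coordinate has degree at most $2$ in each variable. We write $\Sigma G=\sum_{w\in\{0,1\}^d}G(w)$. A \emph{pool} is a list $\Pi=((p_j,\beta_j))_{j\in[\ell]}$ with points $p_j\in\F^d$ and coefficient vectors $\beta_j\in\F^\ell$. It evaluates $G$ to the vector
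\[
G[\Pi]=\bigl(\beta_j\cdot G(p_j)\bigr)_{j\in[\ell]}\in\F^\ell,
\]
where the dot is the standard bilinear form. A \emph{claim} is a pair $(\Pi,a)$ with $a\in\F^\ell$. It is \emph{true for $G$} if $G[\Pi]=a$.

\subsection{Moving to a fresh pool}
Our basic step trades statements about $G$ at given points for a claim on a new pool. Let $y_1,\dots,y_K\in\F^d$, where $K\le\ell^2$ and repetitions are allowed. A \emph{record} for these points is a pair $(\Pi,h)$. Here $\Pi=((p_j,\beta_j))_j$ is a pool, and $h$ is a vector of $\ell$ univariate polynomials of degree at most $2d(K+\ell)$. This degree bound is at most $m^2$.

The record determines the curve $\varphi$ of degree less than $K+\ell$ with
\[
\varphi(e_i)=y_i\quad(i\in[K]),\qquad \varphi(f_j)=p_j\quad(j\in[\ell]).
\]
It \emph{passes on} the claim $\bigl(\Pi,(\beta_j\cdot h(f_j))_j\bigr)$. It is \emph{faithful} to $G$ if $h=G\circ\varphi$, in which case $h(e_i)=G(y_i)$ for all $i$. An \emph{honest record} for an admissible $G$ is obtained by choosing $\Pi$ uniformly at random and setting $h=G\circ\varphi$. The claim it passes on is true for $G$.

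The \emph{tag} of a record is a random list of $\ell$ triples in $\F^d\times\F^\ell\times\F_2$. For each $j\in[\ell]$ independently, toss a fair coin.
\begin{itemize}
\item On heads, the $j$th triple is $\bigl(p_j,\ \beta_j,\ \pi(\beta_j\cdot h(f_j))\bigr)$.
\item On tails, choose $\theta_j\in I_j$ and $\beta\in\F^\ell$ uniformly. The $j$th triple is $\bigl(\varphi(\theta_j),\ \beta,\ \pi(\beta\cdot h(\theta_j))+1\bigr)$.
\end{itemize}
The coins and the $\theta_j$ are not part of the tag. A triple $(p,\beta,b)$ \emph{agrees} with $G$ if $b=\pi(\beta\cdot G(p))$. A list of $\ell$ triples is \emph{flagged for $G$} if at least $3\ell/5$ of them agree with $G$.

\begin{lemma}\label{lem:record}
Let $G$ be admissible, and fix $y_1,\dots,y_K$.
\begin{enumerate}
\item[(a)] The tag of an honest record for $G$ is uniform on $(\F^d\times\F^\ell\times\F_2)^\ell$. The probability is over both the record and the tag.
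\item[(b)] At most an $\varepsilon$ fraction of this set is flagged for $G$.
\item[(c)] Suppose that a fixed record is not faithful to $G$, but passes on a claim that is true for $G$. Then its tag is flagged for $G$ with probability at least $1/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Condition on the coins and on the $\theta_j$, setting $\theta_j=f_j$ on heads. The $\theta_j$ are distinct and differ from every $e_i$. By interpolation, the map $(p_j)_j\mapsto(\varphi(\theta_j))_j$ is a bijection of $(\F^d)^\ell$. So the $\ell$ points in the tag are jointly uniform. The $\ell$ coefficient vectors are uniform and independent of them. As this holds under every conditioning, the points and vectors are independent of the coins. The bit of a triple with point $p$ and vector $\beta$ is $\pi(\beta\cdot G(p))$ on heads and the opposite bit on tails. Hence the bits are uniform given the points and vectors.

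(b) In a uniform list, each triple agrees with $G$ independently with probability $1/2$. Apply Proposition~\ref{prop:tail}.

(c) On heads the triple agrees with $G$, because the claim is true. On tails it agrees exactly when $\pi(\beta\cdot\Delta)=1$, where $\Delta=h(\theta_j)-G(\varphi(\theta_j))$. Some coordinate of $h-G\circ\varphi$ is a nonzero polynomial of degree at most $m^2$. So $\Delta\neq0$ with probability at least $1-\varepsilon\ge4/5$, and then $\beta\cdot\Delta$ is uniform in $\F$. The triples therefore agree independently, each with probability at least $\frac12+\frac12\cdot\frac45\cdot\frac12=\frac7{10}$. By Proposition~\ref{prop:tail}, the tag is flagged with probability at least $1-\varepsilon$.
\end{proof}

\subsection{Certifying a sum}
A record in dimension $d$ has length about $d$, so using one for each variable of a sum would take about $d^2$ bits. We halve the set of variables recursively instead. For an admissible $G$ in $d=2d'$ variables, and a pool $\Pi=((p_i,\beta_i))_i$ in dimension $d'$, define
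\[
G^+(v)=\sum_{w\in\{0,1\}^{d'}}G(v,w),\qquad G_\Pi(w)=\bigl(\beta_i\cdot G(p_i,w)\bigr)_{i\in[\ell]}.
\]
Both are admissible maps in $d'$ variables, and
\begin{equation}\label{eq:split}
\Sigma G^+=\Sigma G,\qquad \Sigma G_\Pi=G^+[\Pi].
\end{equation}

\paragraph{Certificates.} A \emph{$d$-certificate} has a \emph{head}, which is a vector in $\F^\ell$, and a \emph{tail}, which is a claim in dimension $d$. It is meant to show that the head equals $\Sigma G$, provided that the tail is true for $G$. The definition itself does not involve $G$.

A $1$-certificate is a record $(\Pi,h)$ for the two points $0$ and $1$. Its head is $h(e_1)+h(e_2)$, and its tail is the claim it passes on.

For $d=2d'$, a $d$-certificate is a tuple $(\tau_1,\rho_1,\tau_2,\rho_2)$ that satisfies three conditions.
\begin{enumerate}
\item[(C1)] $\tau_1$ is a $d'$-certificate, say with tail $\bigl(((y_i,\alpha_i))_i,\,a\bigr)$. The pair $\rho_1=(\Pi,h_1)$ is a record for $y_1,\dots,y_\ell$, and $\alpha_i\cdot h_1(e_i)=a_i$ for all $i\in[\ell]$. Write $\Pi=((p_i,\beta_i))_i$.
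\item[(C2)] $\tau_2$ is a $d'$-certificate, and if its head is $H$, then $(\Pi,H)$ is the claim passed on by $\rho_1$. Write its tail as $\bigl(((p'_j,\beta'_j))_j,\,a'\bigr)$.
\item[(C3)] $\rho_2=(\Pi_2,h_2)$ is a record for the $\ell^2$ points $(p_i,p'_j)\in\F^d$, where $(p_i,p'_j)$ has index $(i-1)\ell+j$. For all $j\in[\ell]$,
\[
\beta'_j\cdot\bigl(\beta_i\cdot h_2(e_{(i-1)\ell+j})\bigr)_{i\in[\ell]}=a'_j .
\]
\end{enumerate}
Its head is the head of $\tau_1$, and its tail is the claim passed on by $\rho_2$.

An \emph{honest $1$-certificate} for $G$ is an honest record for $G$. For $d>1$, an honest certificate for $G$ is drawn in four steps, each with fresh randomness: an honest certificate $\tau_1$ for $G^+$, an honest record $\rho_1$ for $G^+$, an honest certificate $\tau_2$ for $G_\Pi$, and an honest record $\rho_2$ for $G$. By induction and~\eqref{eq:split}, the result satisfies (C1)--(C3), its head is $\Sigma G$, and its tail is true for $G$.

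\paragraph{Tags.} To check a tag of $\tau_2$ against $G_\Pi$, one must know $\Pi$. But $\Pi$ reveals the coins behind the tag of $\rho_1$. We therefore give a certificate several kinds of tags, none of which contains both.

For each \emph{colour} $c\in\{0,\dots,\log d\}$, we define a random tag of a $d$-certificate, and say when a string of that format is flagged for $G$. All parts of a tag are sampled independently, given the certificate.
\begin{itemize}
\item For $d=1$, the colour-$0$ tag is the tag of the record. It is flagged as before.
\item For $d>1$, the colour-$0$ tag is $(u_1,u_2)$, where $u_i$ is the tag of $\rho_i$. It is flagged for $G$ if $u_1$ is flagged for $G^+$ or $u_2$ is flagged for $G$.
\item For $d>1$ and $c\ge1$, the colour-$c$ tag is $(u_1,\Pi,u_2)$, where $u_i$ is the colour-$(c-1)$ tag of $\tau_i$ and $\Pi$ is the pool of $\rho_1$. It is flagged for $G$ if $u_1$ is flagged for $G^+$ or $u_2$ is flagged for $G_\Pi$.
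\end{itemize}
A colour-$c$ tag is a bit string whose length $\nu(d,c)$ depends only on $m$, $d$ and $c$. Every string of this length parses in the above format.

\begin{lemma}\label{lem:cert}
Let $G$ be an admissible map in $d$ variables.
\begin{enumerate}
\item[(a)] For each colour $c$, the colour-$c$ tag of an honest certificate for $G$ is uniform on $\{0,1\}^{\nu(d,c)}$.
\item[(b)] At most a $2d\varepsilon$ fraction of $\{0,1\}^{\nu(d,c)}$ is flagged for $G$.
\item[(c)] Suppose that the tail of a fixed certificate is true for $G$, but its head is not $\Sigma G$. Then for some colour, its tag is flagged for $G$ with probability at least $1/2$.
\item[(d)] A $d$-certificate consists of fewer than $3d$ records. The certificate and each of its tags have $O(d\lambda^5)$ bits.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $d$. For $d=1$, parts (a)--(c) follow from Lemma~\ref{lem:record}, since a faithful record has the correct head. Let $d>1$.

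(a) For $c=0$, the tag $u_1$ is uniform given $\tau_1$, by Lemma~\ref{lem:record}(a). By the same lemma, $u_2$ is uniform given $\tau_1$, $\rho_1$, $u_1$ and $\tau_2$. For $c\ge1$, the tag $u_1$ is uniform by induction. The pool $\Pi$ is uniform given $\tau_1$ and $u_1$. Given these three, $\tau_2$ is an honest certificate for $G_\Pi$, so $u_2$ is uniform by induction.

(b) For $c=0$ the fraction is at most $2\varepsilon$. For $c\ge1$ and each fixed $\Pi$, it is at most $d\varepsilon+d\varepsilon$ by induction.

(c) We work backwards from the tail. If $\rho_2$ is not faithful to $G$, then colour $0$ works by Lemma~\ref{lem:record}(c). Otherwise, (C3) says that the tail of $\tau_2$ is true for $G_\Pi$. If the head of $\tau_2$ is not $\Sigma G_\Pi$, induction gives a colour $c$ for $\tau_2$, and colour $c+1$ works.

Otherwise, by (C2) and~\eqref{eq:split}, the claim passed on by $\rho_1$ is true for $G^+$. If $\rho_1$ is not faithful to $G^+$, then colour $0$ works. In the remaining case, (C1) says that the tail of $\tau_1$ is true for $G^+$. Its head is not $\Sigma G^+=\Sigma G$. Induction gives a colour $c$ for $\tau_1$, and colour $c+1$ works.

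(d) The number of records is $3d-2$. A record in dimension at most $d$ consists of $O(d\ell^3)$ field elements, which is $O(d\lambda^4)$ bits. Its pool and its tag obey the same bound. Each of the at most $\lambda+1$ levels of the recursion therefore contributes $O(d\lambda^4)$ bits in total.
\end{proof}

\section{Hardness by layering}\label{sec:layer}
Fix a quadratic circuit of order $m$ and depth $R\le m^2$, and replace each $P_J$ and $W_J$ by its multilinear extension over $\F$. Equation~\eqref{eq:layer} then holds for all $x\in\F^m$, since both sides are multilinear in $x$ and agree on $\{0,1\}^m$. The polynomial $P_R$ is still constant and equal to the output. For $J\in[R]$ and $x\in\F^m$, the map
\[
G_{J,x}(v,w)=\bigl(W_J(x,v,w)\,P_{J-1}(v)\,P_{J-1}(w),\ 0,\dots,0\bigr)
\]
is admissible in $2m$ variables, and $\Sigma G_{J,x}=(P_J(x),0,\dots,0)$.

\subsection{The covering matrix}
\paragraph{Labels.} Let $\nu=\max_c\nu(2m,c)$. A \emph{label} is an element $u=((c_i,u_i))_{i\in[T]}$ of
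\[
U=\bigl(\{0,\dots,\lambda\}\times\{0,1\}^{\nu}\bigr)^T .
\]
It is \emph{flagged for $(J,x)$} if, for some $i$, the first $\nu(2m,c_i)$ bits of $u_i$ form a colour-$c_i$ tag that is flagged for $G_{J,x}$. By Lemma~\ref{lem:cert}(b), at most a $4mT\varepsilon$ fraction of $U$ is flagged for any given $(J,x)$.

\paragraph{Rows.} A row is a tuple $z=(y_0,y_1,u,a_0,\dots,a_R)$ with $y_0,y_1\in\F^m$, $u\in U$ and $a_0,\dots,a_R\in\F$, such that
\[
a_0=P_0(y_0)\qquad\text{and}\qquad a_R=0 .
\]
We write $y_J$ for $y_{J\bmod2}$, and think of $a_J$ as a guess for $P_J(y_J)$. Let $Z=|\F|^{2m}|U|$ be the number of triples $(y_0,y_1,u)$.

\paragraph{Columns.} Let $K=2T\ell$, and recall that $K\le m$. A column is a tuple $S=(J,x,b,\tau_1,\dots,\tau_T,p,h)$ with $J\in[R]$, $x,p\in\F^m$ and $b\in\F$, subject to two conditions.
\begin{enumerate}
\item Each $\tau_i$ is a $2m$-certificate with head $(b,0,\dots,0)$. The pools of their tails contain $T\ell$ points of $\F^{2m}$ in all. List them in order as $(r_1,r_2),\dots,(r_{K-1},r_K)$, where $r_i\in\F^m$.
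\item $h$ is a univariate polynomial of degree at most $Km$, and every tail holds if $h(e_i)$ is used in place of $P_{J-1}(r_i)$. Explicitly, if a tail assigns the value $a$ to the point $(r_i,r_{i+1})$ with coefficient vector $\beta$, then
\[
\beta\cdot\bigl(W_J(x,r_i,r_{i+1})\,h(e_i)\,h(e_{i+1}),\ 0,\dots,0\bigr)=a .
\]
\end{enumerate}
The column determines the curve $\varphi$ of degree at most $K$ with $\varphi(e_i)=r_i$ for $i\in[K]$ and $\varphi(f_1)=p$.

\paragraph{Entries.} A \emph{sample} of the column $S$ is drawn as follows. Choose $\theta\in I_1$ uniformly. For each $i\in[T]$ independently, choose a uniform colour $c_i\in\{0,\dots,\lambda\}$, draw the colour-$c_i$ tag of $\tau_i$, and pad it to length $\nu$ with uniform bits. This yields a label $u'$. The sample is the triple $(\varphi(\theta),h(\theta),u')$. Define
\[
A(z,S)=
\begin{cases}
\Pr\bigl[\text{the sample of $S$ equals }(y_{J-1},a_{J-1},u)\bigr]&\text{if $x=y_J$ and $b\ne a_J$,}\\
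0&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lem:one}
If the circuit outputs $1$, there are weights $\omega_S\ge0$ of total $RZ$ such that $\sum_SA(z,S)\omega_S\ge1$ for every row $z$.
\end{lemma}
\begin{proof}
For each $(J,x)$, let $\mu_{J,x}$ be the following distribution on columns. Set $b=P_J(x)$, draw $T$ independent honest certificates for $G_{J,x}$, choose $p$ uniformly, and set $h=P_{J-1}\circ\varphi$. The two conditions on columns then hold.

Draw a column from $\mu_{J,x}$, and then a sample of it. By Lemma~\ref{lem:cert}(a), the label $u'$ is uniform on $U$. Given the certificates, $u'$ and $\theta$, the map $p\mapsto\varphi(\theta)$ is a bijection, because $\theta$ differs from every $e_i$. Hence $(\varphi(\theta),u')$ is uniform on $\F^m\times U$. We also have $h(\theta)=P_{J-1}(\varphi(\theta))$.

Give a column $S$ that begins with $(J,x)$ the weight $\omega_S=|\F|^m|U|\,\mu_{J,x}(S)$. There are $R|\F|^m$ pairs $(J,x)$, so the total is $RZ$.

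Consider any row $z$. Since $a_0=P_0(y_0)$ and $a_R=0\ne P_R(y_R)$, there is a $J\in[R]$ with $a_{J-1}=P_{J-1}(y_{J-1})$ and $a_J\ne P_J(y_J)$. Every column in the support of $\mu_{J,y_J}$ has $x=y_J$ and $b\ne a_J$. The sample of a column drawn from $\mu_{J,y_J}$ equals $(y_{J-1},a_{J-1},u)$ with probability exactly $1/(|\F|^m|U|)$. These columns therefore contribute $1$ to the sum.
\end{proof}

\begin{lemma}\label{lem:zero}
If the circuit outputs $0$, there is a set $\mathcal Z$ of at least $Z/2$ rows such that $\sum_{z\in\mathcal Z}A(z,S)\le\varepsilon$ for every column $S$.
\end{lemma}
\begin{proof}
As $P_R=0$, each triple $(y_0,y_1,u)$ extends to exactly one row with $a_J=P_J(y_J)$ for all $J$. Put this row in $\mathcal Z$ unless $u$ is flagged for $(J,y_J)$ for some $J\in[R]$. For fixed $y_0$ and $y_1$, the fraction of labels excluded is at most $4RmT\varepsilon\le4T/m^4\le1/2$. Thus $|\mathcal Z|\ge Z/2$.

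Fix a column $S=(J,x,b,\tau_1,\dots,\tau_T,p,h)$. If $b=P_J(x)$, then $A(z,S)=0$ for all $z\in\mathcal Z$. So assume that $b\ne P_J(x)$. Distinct rows of $\mathcal Z$ with $y_J=x$ have distinct pairs $(y_{J-1},u)$, so their entries are probabilities of disjoint events. It follows that
\[
\sum_{z\in\mathcal Z}A(z,S)\le\Pr\bigl[h(\theta)=P_{J-1}(\varphi(\theta))\text{ and $u'$ is not flagged for }(J,x)\bigr].
\]
If $h\ne P_{J-1}\circ\varphi$, the two polynomials agree on at most $Km\le m^2$ arguments. The probability is then at most $m^2/|I_1|=\varepsilon$.

Otherwise $h(e_i)=P_{J-1}(r_i)$ for all $i$. Then every $\tau_i$ has a tail that is true for $G_{J,x}$ and a head different from $\Sigma G_{J,x}$. By Lemma~\ref{lem:cert}(c), each of the $T$ components of $u'$ is flagged with probability at least $1/(2(\lambda+1))$. The components are independent, so the probability that none is flagged is at most $e^{-T/(2(\lambda+1))}=e^{-5\lambda}\le\varepsilon$.
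\end{proof}

\begin{lemma}\label{lem:space}
Let $\Lambda=m\lambda^7+R\lambda$. Rows and columns have encodings of $O(\Lambda)$ bits. There is an integer $Q$ with $m^9\le Q\le2^{O(\Lambda)}$ such that all entries of $A$ are multiples of $1/Q$. Given the circuit, one can compute $Q$, recognize rows and columns, and compute $Q\cdot A(z,S)$, using $O(\Lambda)$ bits of space.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cert}(d), a label and a list of $T$ certificates each take $O(Tm\lambda^5)=O(m\lambda^7)$ bits. The remaining data are the index $J$ and $O(R+Km)$ field elements.

A sample is determined by the column and a uniform seed. The seed consists of $\theta$, the $T$ colours, $T\nu$ bits for padding, and the random choices for the tags of all $O(Tm)$ records. Parts that are not needed are ignored. The set of seeds does not depend on the column, and a seed has $O(\Lambda)$ bits. Let $Q$ be the number of seeds. We compute $Q\cdot A(z,S)$ by running through them and counting.

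Computing a sample and checking the conditions on rows and columns involve only field arithmetic and interpolation on the stored strings, together with evaluations of $P_0$ and $W_J$. Each evaluation is a sum over at most $2^{3m}$ entries of a table, which can be accumulated in $O(m)$ bits. No value of $P_J$ with $J\ge1$ is ever needed.
\end{proof}

\subsection{The reduction}
We now combine the three lemmas, and amplify the gap by taking a tensor power.

\begin{theorem}\label{thm:main}
Let $\mathcal L\in\cAC$. Given a string $\sigma$ of length $n\ge4$ and an integer $t\ge1$, one can enumerate a split graph $\Gamma$ and an integer $k$ such that
\[
\sigma\in\mathcal L\ \Longrightarrow\ \dom(\Gamma)\le k,\qquad\qquad
\sigma\notin\mathcal L\ \Longrightarrow\ \dom^*(\Gamma)>k\lceil\log n\rceil^t .
\]
The algorithm uses $O(t\log n\,(\log\log n)^7)$ bits of space, and $\Gamma$ has $2^{O(t\log n\,(\log\log n)^7)}$ vertices.
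\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:circuit}, and let $A$ be the matrix of the resulting circuit. Since $R=O(m\lambda)$, we have $\Lambda=O(m\lambda^7)$. Let $B$ be the matrix whose rows and columns are $t$-tuples of rows and columns of $A$, with entries $B(\mathbf z,\mathbf S)=\prod_{i=1}^tA(z_i,S_i)$. Set
\[
\Gamma=\Gamma(B,Q^t),\qquad k=(m^5Z)^t .
\]
By Lemma~\ref{lem:space}, the number $N$ of vertices is $2^{O(t\Lambda)}$, and both $\Gamma$ and $k$ can be enumerated in $O(t\Lambda)$ bits. As $m$ is large, $1+\ln N\le m^{3t}$.

If $\sigma\in\mathcal L$, give the column $\mathbf S$ the weight $\prod_i\omega_{S_i}$, with $\omega$ from Lemma~\ref{lem:one}. These weights satisfy the hypothesis of Lemma~\ref{lem:graph}(a) for $B$, and their total is $(RZ)^t$. By Proposition~\ref{prop:round},
\[
\dom(\Gamma)\le(1+\ln N)(RZ)^t\le m^{3t}(m^2Z)^t=k .
\]

If $\sigma\notin\mathcal L$, take $\mathcal Z$ from Lemma~\ref{lem:zero}. Every column of $B$ sums to at most $\varepsilon^t$ over the rows in $\mathcal Z^t$, and $\varepsilon^t\ge Q^{-t}$. By Lemma~\ref{lem:graph}(b),
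\[
\dom^*(\Gamma)\ge\Bigl(\frac{Z}{2\varepsilon}\Bigr)^t=\Bigl(\frac{m^7Z}{2}\Bigr)^t>m^tk\ge k\lceil\log n\rceil^t . \qedhere
\]
\end{proof}

\section{Consequences for approximation}
An \emph{estimator} of ratio $\rho$ is an algorithm that, given a split graph $\Gamma$ on $N$ vertices, outputs an integer between $\dom^*(\Gamma)$ and $\rho(N)\dom(\Gamma)$.

An approximation algorithm for \pDS{} yields an estimator, by counting the vertices it outputs. So does one for \pSC{} or \pHS{}, applied to the family of closed neighbourhoods. The number $\dom^*(\Gamma)$ is the optimum of a covering program with $0/1$ coefficients, and also of its dual packing program. An algorithm that approximates the optimum of either kind of program thus yields an estimator as well, after scaling and rounding up. The results below apply to all of these problems.

\subsection{Polylogarithmic ratios}
\begin{theorem}\label{thm:transfer}
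Suppose that an estimator of polylogarithmic ratio runs in time $\mathcal T(N)$ and space $\mathcal S(N)$, where $\mathcal T$ and $\mathcal S$ are nondecreasing. Then every language in $\cAC$ can be decided simultaneously in time $\mathcal T(M)\cdot M^{O(1)}$ and space $O(\mathcal S(M)+\log M)$, for some $M=2^{O(\log n\,(\log\log n)^7)}$.
\end{theorem}
\begin{proof}
Let the ratio be $O(\log^cN)$ for a positive integer $c$. Apply Theorem~\ref{thm:main} with $t=2c$, and choose $M$ so that the reduction uses at most $\log M$ bits and $\Gamma$ has at most $M$ vertices. For large $n$, the ratio of the estimator on $\Gamma$ is at most $\lceil\log n\rceil^t$. The estimate is therefore at most $k\lceil\log n\rceil^t$ if $\sigma\in\mathcal L$, and larger otherwise.

We run the estimator without storing $\Gamma$. Whenever it reads a word of its input, we recompute that word in space $O(\log M)$, and hence in time $M^{O(1)}$.
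\end{proof}

Substituting for $\mathcal S$ and $\mathcal T$ gives the statements announced in the introduction.

\begin{corollary}\label{cor:polylog}
Suppose that there is an estimator of polylogarithmic ratio.
\begin{enumerate}
\item[(a)] If it uses $O(\log N)$ bits, then $\cNL\subseteq\cAC\subseteq\DSPACE(\log n\,(\log\log n)^7)$.
\item[(b)] If it uses $O(\log^{2-\delta}N)$ bits, where $0<\delta\le1$, then $\cAC\subseteq\DSPACE(\log^{2-\delta+o(1)}n)$.
\item[(c)] If it runs in polynomial time and polylogarithmic space, then every language in $\cAC$, including \pST, can be decided simultaneously in time $n^{O((\log\log n)^7)}$ and polylogarithmic space.
\end{enumerate}
\end{corollary}

\subsection{Larger ratios}
Letting $t$ grow with $n$ trades space against the approximation ratio.

\begin{corollary}\label{cor:large}
Let $\alpha\in(0,1/2)$ be rational, and let $1\le\kappa<2(1-\alpha)$. Suppose that an estimator of ratio $2^{O(\log^\alpha N)}$ uses $O(\log^\kappa N)$ bits of space. Then
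\[
\cNL\subseteq\cAC\subseteq\DSPACE\bigl(\log^{\kappa/(1-\alpha)+o(1)}n\bigr),
\]
where the exponent $\kappa/(1-\alpha)$ is less than $2$.
\end{corollary}
\begin{proof}
Fix a language in $\cAC$, and choose an integer $\Lambda_0=O(\log n\,(\log\log n)^7)$ such that Theorem~\ref{thm:main} gives $\log N\le t\Lambda_0$ and uses at most $t\Lambda_0$ bits. Take $t=\lceil\Lambda_0^{\alpha/(1-\alpha)}\rceil$. Then $\log^\alpha N\le t^\alpha\Lambda_0^\alpha\le t$. For large $n$, the ratio on $\Gamma$ is thus $2^{O(t)}\le\lceil\log n\rceil^t$. The simulation in the proof of Theorem~\ref{thm:transfer} now decides the language in $O((t\Lambda_0)^\kappa)=O(\Lambda_0^{\kappa/(1-\alpha)})$ bits.
\end{proof}

\section{Conclusion}
We gave a gap reduction from $\cAC$ to \pDS{} that uses nearly logarithmic space. It answers the question of Biswas, Raman and Saurabh about general graphs in the negative, unless $\cAC$, and with it directed reachability, can be decided in $O(\log n\,(\log\log n)^7)$ bits.

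Three questions remain. Can the hypothesis be weakened to $\cL\ne\cNL$? Can a polylogarithmic ratio be attained in $\log^{2+o(1)}n$ bits, matching our conditional lower bound? Finally, does hardness for logarithmic space extend from the ratios $2^{\log^\alpha n}$ with $\alpha<1/2$ to all $\alpha<1$?

\end{document}
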